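\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vx}{\vec\xi}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A short proof that weak transonic regular reflection\\ is structurally stable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elling proved that in self-similar potential flow a trivial transonic regular reflection of weak type survives all small changes of Mach number, wall angle and incident shock angle. In particular the sonic criterion fails. His proof finds a Fredholm index by following corner exponents along a homotopy of operators in weighted H\"older spaces.

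We prove the same theorem without the theory of elliptic problems in corner domains. An explicit substitution turns the linearized boundary conditions into reflection symmetries. The elliptic triangle then unfolds to a torus, and the principal part is inverted by a Neumann series in $L^q$, with $q$ slightly larger than $2$. Weak type means exactly that the substitution preserves orientation.
\end{abstract}

\section{Introduction}

\subsection{The transition problem}

A shock that strikes a wall obliquely can be reflected in several ways \cite{neumann,bendor}. In \emph{regular reflection} (RR) the incident and the reflected shock meet on the wall. Around this \emph{reflection point} the gas passes through three sectors, numbered $1,2,3$ in the direction of the flow. In Mach reflection the two shocks meet away from the wall.

Whether three constant sectors can be fitted together, forming a \emph{local} RR, is an algebraic question. It is much harder to decide whether a local RR is part of a \emph{global} flow. According to the \emph{sonic criterion} this should generically require sector $3$ to be supersonic, as seen from the reflection point. Elling \cite{E} disproved the criterion for potential flow. Our purpose is to give a simpler proof of his theorem.

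\subsection{Weak- and strong-type}

The reflected shock has to make the velocity of sector $2$ parallel to the wall again. Below a critical turning angle two shocks do so. The one with larger downstream speed is \emph{weak-type}, the other \emph{strong-type}. A shock with subsonic downstream side is \emph{transonic}. Close to the critical angle the weak-type shock is transonic, and this is the range in which the criterion is tested.

\subsection{The self-similar reflection problem}

The gas fills a wedge $W$ of opening $\omega=180^\circ-\theta$ with vertex at the origin. The \emph{opposite wall} is the positive horizontal axis, and the \emph{reflection wall} is the ray at polar angle $\omega$. (This is the mirror image of the picture in \cite{E}.) Initially a straight incident shock lies along the ray at polar angle $\alpha$, where $0\le\alpha<\omega$. It separates a constant state $1$, moving along the reflection wall, from a constant state $2$, moving along the opposite wall. The parameters are
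\[
\vec p=(M_1,\theta,\alpha),
\]
where $M_1$ is the Mach number of state $1$ relative to the reflection point. We look for flows that depend only on $\vx=(\xi,\eta)$, position divided by time; see Figure \ref{fig}.

For special $\vec p$ the reflected shock of the local RR is perpendicular to the opposite wall. It can then be continued as a straight segment, with gas at rest behind it. This global solution is called a \emph{trivial RR}.

\begin{figure}
\centering
\begin{tikzpicture}
\draw[very thick] (5,0)--(0,0)--(4,3);
\draw (2,1.5)--(5,1.9);
\draw (2,1.5) to[out=-80,in=90] (2.15,0);
\node at (3.9,2.3) {$1$};
\node at (3.8,0.8) {$2$};
\node at (1.45,0.45) {$\Omega$};
\node at (2.4,0.65) {$\Sigma$};
\node[above left] at (2,1.5) {$(a,b)$};
\begin{scope}[shift={(8,1.5)},scale=1.5]
\fill[gray!25] (0,0)--(1,0)--(1,1)--cycle;
\draw (-1,-1) rectangle (1,1);
\draw (-1,0)--(1,0) (0,-1)--(0,1) (-1,-1)--(1,1) (-1,1)--(1,-1);
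\node at (0.72,0.3) {$T$};
\node at (0.6,-0.14) {$A$};
\node at (0.45,0.66) {$B$};
\node at (1.15,0.5) {$S$};
\end{scope}
\end{tikzpicture}
\caption{Left: a global RR with reflected shock $\Sigma$. Right: the fixed triangle $T$; eight copies of it form a torus.}
\label{fig}
\end{figure}

\subsection{Results}

Theorem \ref{th:main} below is the main theorem of \cite{E}:
\begin{quote}
All parameters near those of a weak-type trivial transonic RR admit a global weak-type transonic RR.
\end{quote}
Corollary \ref{cor} adds an explicit example of such a trivial RR for every $\gamma>1$.

As in \cite{E}, we apply the implicit function theorem, and the difficulty is to show that the linearized operator is onto. It is an oblique derivative problem in a triangle, and its solutions must be $C^1$ up to the corners. In \cite{E} the eigenvalues of the operator pencils in the three corners are computed. The operator is deformed into one covered by a theorem of Lieberman \cite{lieberman}, and the jump of the index during the deformation is found from the theory of Maz'ya and Plamenevskii \cite{MP}.

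We replace all of this by the substitution \eqref{eq:subst} and a reflection argument (Lemma \ref{lem:torus}). We work in the unweighted space $W^{2,q}$, which consists of $C^1$ functions as soon as $q>2$, so no corner exponents are needed. Apart from basic functional analysis and Sobolev spaces, the proof uses the weak maximum principle, interior elliptic regularity, the $L^4$ bound for periodic Riesz transforms, and Riesz--Thorin interpolation.

\subsection{Other remarks}

The setting, the definition of type, the linearized shock condition, and the plan of combining a radial change of variables with the implicit function theorem and a maximum principle are due to \cite{E}. We derive what we need of them. Our change of variables is a radial form of the partial hodograph transform \cite{KN,MT}. Inverting a planar elliptic system by a Neumann series in $L^q$, with $q$ near $2$, is Bojarski's method for Beltrami equations \cite{bojarski}. Its counterpart for second-order equations is the Cordes--Campanato technique; see \cite{MPS}. What we add is the reduction of the reflection problem to that method.

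Strong-type trivial RR is structurally unstable \cite{Edet}, so the type hypothesis cannot be dropped. Transonic weak-type reflections in other geometries, including non-perturbative ranges, are constructed in \cite{CF,BCF,CCHLW} by weighted H\"older estimates and degree theory. The recent construction of weak-type bow shocks \cite{Ebow} again uses corner exponents and Fredholm indices in weighted spaces.

\section{Self-similar potential flow}

\subsection{Equations}

Fix $\gamma>1$. In suitable units the sound speed $c$ and the enthalpy $\pi$ of a polytropic gas are given by $c^2=\rho^{\gamma-1}$ and $\pi(\rho)=\rho^{\gamma-1}/(\gamma-1)$. A self-similar potential flow has velocity $\vec v=\nabla\psi$ and pseudo-velocity $\vec z=\vec v-\vx$. Its density is determined by
\begin{equation}\label{eq:bern}
\pi(\rho)=-\psi+\vx\cdot\vec v-\tfrac12|\vec v|^2 .
\end{equation}
Conservation of mass reads $\dv(\rho\vec z)+2\rho=0$. For $\psi\in C^2$ this is equivalent to
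\begin{equation}\label{eq:pde}
(c^2I-\vec z\,\vec z^{\,T}):\nabla^2\psi=0,
\end{equation}
where the colon is the Frobenius product. The equation is elliptic where $|\vec z|<c$. On the walls $\vec v$ must be tangential (\emph{slip condition}). A constant state $(\rho_i,\vec v_i)$ has the potential $\psi_i=\vec v_i\cdot\vx-\pi(\rho_i)-\frac12|\vec v_i|^2$.

\subsection{Shock conditions}

Across a shock $\psi$ and $\rho z^n$ are continuous, where $z^n$ is the component of $\vec z$ along the downstream normal. The shock is \emph{admissible} if $z^n$ is positive on both sides and larger upstream. For a straight shock between constant states $u$ (upstream) and $d$ (downstream), the conditions say that the tangential velocities agree and
\begin{equation}\label{eq:normal}
\rho_uz_u^n=\rho_dz_d^n=:j,\qquad
\pi(\rho_u)+\frac{j^2}{2\rho_u^2}=\pi(\rho_d)+\frac{j^2}{2\rho_d^2}.
\end{equation}

Now let the upstream side be state $2$, and let the shock be any $C^1$ curve on which $\psi=\psi_2$ and $\vec v\ne\vec v_2$. Then $\vec v_2-\vec v$ is normal to the curve, so continuity of $\rho z^n$ is equivalent to
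\begin{equation}\label{eq:G}
G(\vec v,\psi,\vx):=(\rho\vec z-\rho_2\vec z_2)\cdot(\vec v_2-\vec v)=0,
\end{equation}
with $\rho$ given by \eqref{eq:bern}. For fixed $\psi$ and $\vx$ this is the equation of the shock polar.

\begin{definition}\label{def:type}
The shock is \emph{weak-type} at a point if $G_{\vec v}\cdot\vec z<0$ there.
\end{definition}

This is the definition in \cite{E}. The function used there is $G/|\vec v_2-\vec v|$, which gives the same sign where $G=0$.

\subsection{Global and trivial RR}

Write $(a,b)$ for the reflection point, and
\[
\vec v_2=(-w,0),\qquad \psi_2=k-w\xi .
\]
The incident shock is the ray from $(a,b)$ in direction $(\cos\alpha,\sin\alpha)$.

\begin{definition}\label{def:rr}
A \emph{global transonic RR} consists of a $C^1$ arc $\Sigma$ and a potential $\psi$ as follows. The arc runs through $W$ from $(a,b)$ to the opposite wall, does not meet the incident shock again, and cuts off a bounded region $\Omega$ from $W$. The potential $\psi\in C^1(\overline\Omega)\cap C^2(\Omega)$ solves \eqref{eq:pde}, has $|\vec z|<c$ on $\overline\Omega$, and satisfies the slip condition on both walls. Finally, $\Sigma$ is an admissible shock with upstream state $2$. The RR is \emph{weak-type} if $\Sigma$ is weak-type at $(a,b)$.
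\end{definition}

Extending $\psi$ by $\psi_1$ and $\psi_2$ to the other two regions gives a weak solution in all of $W$ with the prescribed initial data.

In a trivial RR we have $\omega<90^\circ$ and $a,b,w>0$. The arc $\Sigma$ lies on the line $\xi=a$. In $\Omega$ we have $\vec v=0$ and $\psi=k-wa$, and $\rho,c$ are constant. The mass balance on $\Sigma$ and the transonic condition are
\begin{equation}\label{eq:trivial}
\rho a=\rho_2(a+w),\qquad a^2+b^2<c^2 .
\end{equation}

From now on $\vec p_0$ denotes the parameters of a trivial transonic RR. The density $\rho_1$ only sets the scale, and we keep it fixed.

\begin{lemma}\label{lem:data}
For $\vec p$ near $\vec p_0$ there are states $1,2$, each satisfying the slip condition on its wall and joined by an admissible incident shock, which realize the parameters $\vec p$. The numbers $a,b,w,k,\rho_2$ are smooth functions of $\vec p$.
\end{lemma}

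\begin{proof}
At the reflection point we must have $\vec z_1=-M_1c_1(\cos\omega,\sin\omega)$, and the downstream normal is $(\sin\alpha,-\cos\alpha)$. This gives $j$ in \eqref{eq:normal} as a smooth function of $\vec p$. The function $r\mapsto\pi(r)+j^2/(2r^2)$ has derivative $(r^{\gamma+1}-j^2)/r^3$, which changes sign only once. At $\vec p_0$ the function takes equal values at $\rho_1<\rho_2$, so its derivative at $\rho_2$ is positive. Hence $\rho_2$ continues smoothly to nearby $\vec p$, and so does the value $(z_2^\xi,z_2^\eta)$ of $\vec z_2$ at the reflection point. Put
\[
b=-z_2^\eta,\qquad a=b\cot\omega,\qquad \vec v_i=\vec z_i+(a,b)\quad(i=1,2).
\]
Then $(a,b)$ lies on the reflection wall, $\vec v_1$ is parallel to that wall, and $\vec v_2$ is horizontal. Finally $k=-\pi(\rho_2)-w^2/2$.
\end{proof}

\section{Perturbing a weak-type trivial RR}

\subsection{Coordinate transform}

Let $T=\{(x,y):0<y<x<1\}$, with closed sides
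\[
A\subset\{y=0\},\qquad B\subset\{y=x\},\qquad S\subset\{x=1\}.
\]
Let $q\in(2,4)$; its value is fixed in Proposition \ref{prop:onto}. The space $W^{1,q}(T)$ is a Banach algebra, and it embeds in $C^{0,\delta}(\overline T)$ with $\delta=1-2/q$, hence compactly in $C(\overline T)$. The unknown is a small element of
\[
X=\{u\in W^{2,q}(T):\ u_y=0\text{ on }A,\ \ u(1,1)=0\}.
\]
It determines both the region and the potential through
\begin{equation}\label{eq:transform}
\vx=\Phi(x,y):=(1+u)\,(ax,by),\qquad \psi\circ\Phi:=k-wa(1+u).
\end{equation}

The map $\Phi$ is $C^1$-close to an invertible linear map on the convex set $\overline T$, so it is a $C^1$ diffeomorphism onto its image. It preserves the direction of $(ax,by)$. Therefore it sends $A$ and $B$ into the two walls, and $T$ onto the region $\Omega$ that $\Sigma:=\Phi(S)$ cuts off from $W$. Along $\Sigma$ the coordinate $\eta$ increases strictly from $0$ to $b$, and $\Phi(1,1)=(a,b)$. For $\alpha\ge0$ the incident shock lies in $\{\eta\ge b\}$, so it meets $\Sigma$ only at $(a,b)$.

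On $S$ we have $\xi=a(1+u)$, so $\psi=\psi_2$ holds on $\Sigma$ automatically. By the chain rule the velocity at $\Phi(x,y)$ is
\begin{equation}\label{eq:v}
\vec v=-\frac{wa}{1+u+xu_x+yu_y}\Big(\frac{u_x}{a},\frac{u_y}{b}\Big).
\end{equation}
Thus the slip condition on the opposite wall is built into $X$. On the reflection wall it reads $u_x-mu_y=0$, where
\[
m:=a^2/b^2 .
\]
Moreover $\psi\in W^{2,q}(\Omega)$, with $(\nabla^2\psi)\circ\Phi=(\nabla\vec v)(\nabla\Phi)^{-1}$. Here and below the gradient of a vector field on $T$ is its Jacobian matrix in $(x,y)$.

Let $Y_B$ and $Y_S$ be the spaces of restrictions of $W^{1,q}(T)$ functions to $B$ and $S$, with the quotient norms, and let $Y=L^q(T)\times Y_B\times Y_S$. The remaining equations are $F(u,\vec p)=0$, where
\[
F(u,\vec p):=\Big((c^2I-\vec z\,\vec z^{\,T}):\big((\nabla\vec v)(\nabla\Phi)^{-1}\big),\ \ (u_x-mu_y)|_B,\ \ G|_S\Big).
\]
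By Lemma \ref{lem:data}, each of $\vec v$, $\vec z$, $c$, $(\nabla\Phi)^{-1}$ and $G$ is a smooth function of $(x,y,u,\nabla u,\vec p)$. Composition with a smooth function is a smooth operation on $W^{1,q}(T)$, and its derivative is computed pointwise. Multiplication $W^{1,q}\times L^q\to L^q$ is bounded. Hence $F$ is a smooth map from a neighbourhood of $(0,\vec p_0)$ in $X\times\R^3$ to $Y$. The trivial RR is the solution $F(0,\vec p_0)=0$.

\subsection{Linearization}

Until Section \ref{sec:pert} all coefficients are those of the trivial RR. A dot denotes the derivative at $(0,\vec p_0)$ in a direction $u\in X$, taken at fixed $(x,y)$. From \eqref{eq:transform} and \eqref{eq:v},
\[
\dot\psi=-wa\,u,\qquad (\dot v^\xi,\dot v^\eta)=(\dot\psi_x/a,\ \dot\psi_y/b),\qquad w\dot\xi=-\dot\psi\ \text{ on }S.
\]
Since $\nabla\vec v=0$ in the trivial RR, the first component of $F$ has derivative $Q:\nabla^2\dot\psi$, where
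\[
Q=\begin{pmatrix}c^2/a^2-x^2&-xy\\-xy&c^2/b^2-y^2\end{pmatrix}.
\]
This matrix is congruent to $c^2I-\vx\,\vx^{\,T}$ at $\vx=(ax,by)$. By \eqref{eq:trivial} it is positive definite on $\overline T$.

At a point $(a,\eta)$ of the trivial shock we have $\vec z=-(a,\eta)$ and $\vec v_2-\vec v=(-w,0)$. By \eqref{eq:trivial}, $\rho\vec z-\rho_2\vec z_2=(0,-(\rho-\rho_2)\eta)$. Differentiating \eqref{eq:bern} and \eqref{eq:G} gives
\begin{align*}
\dot\rho&=\rho c^{-2}(a\dot v^\xi+\eta\dot v^\eta-\dot\psi),\\
\dot G&=aw\dot\rho-\rho w\dot v^\xi+(\rho-\rho_2)(w\dot\xi+\eta\dot v^\eta).
\end{align*}
Insert $w\dot\xi=-\dot\psi$ and $\rho-\rho_2=\rho_2w/a$. The result is
\[
\dot G=-\Lambda\,(a\dot v^\xi-\kappa\eta\dot v^\eta+\kappa\dot\psi),
\]
where
\begin{equation}\label{eq:kappa}
\Lambda=\frac{\rho w}{a}\Big(1-\frac{a^2}{c^2}\Big)>0,\qquad
\kappa=\frac{a^2/c^2+\rho_2/\rho}{1-a^2/c^2}>0 .
\end{equation}
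In particular $G_{\vec v}=-\Lambda(a,-\kappa\eta)$. At the reflection point $G_{\vec v}\cdot\vec z=\Lambda(a^2-\kappa b^2)$, so
\begin{equation}\label{eq:weak}
\text{the trivial RR is weak-type if and only if }\kappa>m .
\end{equation}
Up to a nonzero constant factor in each component, $F_u(0,\vec p_0)$ is the operator $L:X\to Y$,
\[
Lu=\Big(Q:\nabla^2u,\ \ (u_x-mu_y)|_B,\ \ (u_x-\kappa yu_y+\kappa u)|_S\Big).
\]

\subsection{Kernel}

We use two standard facts about an elliptic equation $\sum a_{ij}\partial_i\partial_ju=0$. If the coefficients are in $C^{l,\delta}$, then a $W^{2,q}$ solution is $C^{l+2,\delta}$ in the interior \cite[Theorem 9.19]{GT}. On a bounded domain, a $C^2$ solution that is continuous up to the boundary attains its maximum on the boundary \cite[Theorem 3.1]{GT}.

\begin{proposition}\label{prop:kernel}
$L$ is injective.
\end{proposition}

\begin{proof}
Put $\ell=\ell_0-(m+1)x-y$, with the constant $\ell_0$ so large that $\ell>0$ and $\ell_x-\kappa y\ell_y+\kappa\ell>0$ on $\overline T$. Suppose $Lu=0$ and $\lambda:=\max_{\overline T}u/\ell>0$. The function $e=u-\lambda\ell\in C^1(\overline T)$ solves $Q:\nabla^2e=0$ and has maximum $0$. So it vanishes at some boundary point, and there its derivative in every direction leading into $\overline T$ is $\le0$. The point is not $(1,1)$, because $u(1,1)=0$. At every other boundary point there is such a direction with positive derivative:
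\begin{itemize}
\item At $(0,0)$ the two wall conditions give $\nabla u=0$, so $e_x=\lambda(m+1)>0$.
\item On the rest of $A$ we have $e_y=\lambda>0$.
\item On $B$ without its endpoints we have $e_x-me_y=\lambda>0$.
\item On $S$ without its endpoints, $u=\lambda\ell$ at the point in question, and so $-e_x+\kappa ye_y=\lambda(\ell_x-\kappa y\ell_y+\kappa\ell)>0$.
\end{itemize}
This contradiction shows $u\le0$. The same argument applies to $-u$.
\end{proof}

\subsection{Type and surjectivity}

A real $2\times2$ matrix $Z$ corresponds linearly and bijectively to the pair of vectors
\[
Z^+=(Z_{11}+Z_{22},\ Z_{21}-Z_{12}),\qquad Z^-=(Z_{11}-Z_{22},\ Z_{21}+Z_{12}),
\]
and
\begin{equation}\label{eq:det}
|Z^\pm|^2=|Z|^2\pm2\det Z .
\end{equation}
For a vector field $V$ we have $(\nabla V)^+=(\dv V,\curl V)$. Lemma \ref{lem:torus}, proved independently in Section \ref{sec:torus}, provides a bounded linear operator $P:L^q(T;\R^2)\to W^{1,q}(T;\R^2)$ such that $V=Pg$ satisfies
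\begin{gather}
V_2=0\text{ on }A,\qquad V_1+V_2=0\text{ on }B,\qquad V_1=0\text{ on }S,\label{eq:modelbc}\\
(\nabla V)^+=g,\qquad \|(\nabla V)^-\|_{L^q}\le C_q\|g\|_{L^q},\label{eq:model}
\end{gather}
where $C_q\to1$ as $q\downarrow2$.

\begin{proposition}\label{prop:onto}
If $\kappa>m$ and $q>2$ is close enough to $2$, then $L$ is onto.
\end{proposition}

\begin{proof}
\emph{Substitution.} The function $s=1-x+y$ maps $\overline T$ to $[0,1]$. It equals $1$ on $B$ and $y$ on $S$. To each $V\in W^{1,q}(T;\R^2)$ we associate $U\in W^{1,q}(T;\R^2)$ by
\begin{equation}\label{eq:subst}
U_2=\frac{V_2}{\kappa-m},\qquad U_1=V_1+\kappa sU_2+\kappa\int_s^1U_2(1,t)\,dt ,
\end{equation}
and we put
\[
DV:=(\curl U,\ Q:\nabla U)\in L^q(T;\R^2).
\]
Suppose that $V_2=0$ on $A$ and $DV=(0,f)$. Then $U=\nabla u$ for a unique $u\in X$. On $S$ the integral in \eqref{eq:subst} equals $-u$, and on $B$ it vanishes. Hence
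\begin{equation}\label{eq:LV}
Lu=\big(f,\ (V_1+V_2)|_B,\ V_1|_S\big).
\end{equation}

\emph{Principal part.} Differentiating \eqref{eq:subst} gives $\nabla U=N\nabla V+KV$, where
\[
N=\frac1{\kappa-m}\begin{pmatrix}\kappa-m&\kappa s\\0&1\end{pmatrix},\qquad \det N=\frac{1}{\kappa-m}>0,
\]
and $\|KV\|_{L^\infty}$ is bounded by a multiple of $\|V\|_{L^\infty}$. So $K:W^{1,q}\to L^q$ is compact. Up to a compact term, $DV$ is therefore the value at $Z=\nabla V$ of the linear expression
\[
\big((NZ)_{21}-(NZ)_{12},\ Q:(NZ)\big)=:E_+Z^++E_-Z^- .
\]
Here $E_\pm$ are continuous $2\times2$ matrix functions on $\overline T$ that do not depend on $q$.

Suppose this expression vanishes at some point for some $Z\neq0$. Then $NZ$ is a nonzero symmetric matrix orthogonal to the positive definite matrix $Q$, so it is indefinite. Since $\det N>0$ we get $\det Z<0$, and by \eqref{eq:det}
\begin{equation}\label{eq:contract}
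|Z^+|<|Z^-| .
\end{equation}
In particular $Z^-\ne0$, which shows that $E_+$ is invertible. Let $\mu=E_+^{-1}E_-$. Applying \eqref{eq:contract} with arbitrary $Z^-\neq0$ and $Z^+=-\mu Z^-$ shows that $\mu$ has operator norm less than $1$ at each point. By compactness the norm is at most some $\mu_0<1$ on $\overline T$. We now fix $q$ so that $\mu_0C_q<1$.

\emph{Inversion.} By \eqref{eq:model}, the operator $DP$ on $L^q(T;\R^2)$ differs by a compact operator from
\[
g\mapsto E_+\big(g+\mu\,(\nabla Pg)^-\big),
\]
and the latter is invertible by a Neumann series. If $DPg=0$, then $V=Pg$ yields a $u\in X$ with $Lu=0$, by \eqref{eq:modelbc} and \eqref{eq:LV}. Proposition \ref{prop:kernel} gives $u=0$, hence $U=0$, $V=0$ and $g=0$. By the Fredholm alternative $DP$ is onto.

Finally let $f\in L^q(T)$ and $h_B,h_S\in W^{1,q}(T)$ be given. The field
\[
H=(h_S,0)+(h_B-h_S)\,(1-x,\,y)
\]
has $H_2=0$ on $A$, $H_1+H_2=h_B$ on $B$, and $H_1=h_S$ on $S$. Solve $DPg=(0,f)-DH$ and put $V=H+Pg$. By \eqref{eq:modelbc} and \eqref{eq:LV} the corresponding $u\in X$ satisfies $Lu=(f,h_B|_B,h_S|_S)$.
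\end{proof}

\begin{remark}
The type enters only through the sign of $\det N$. For a strong-type shock, $\kappa<m$, the inequality \eqref{eq:contract} is reversed.
\end{remark}

\subsection{Perturbation}\label{sec:pert}

\begin{theorem}\label{th:main}
Let $\vec p_0$ be the parameters of a weak-type trivial transonic RR. Then there is a ball around $\vec p_0$ in which every parameter triple\footnote{Recall that $\alpha\ge0$ is part of the problem; otherwise the incident shock would cross the opposite wall. This restricts the ball only if $\alpha=0$ at $\vec p_0$.} $\vec p=(M_1,\theta,\alpha)$ admits a global weak-type transonic RR.

For some $\delta>0$ the reflected shock is a $C^{1,\delta}$ arc and $\psi\in C^{1,\delta}(\overline\Omega)\cap C^\infty(\Omega)$. In the representation \eqref{eq:transform} the solution depends smoothly on $\vec p$, and at $\vec p_0$ it is the trivial RR.
\end{theorem}

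\begin{proof}
By \eqref{eq:weak} and Propositions \ref{prop:kernel} and \ref{prop:onto}, $F_u(0,\vec p_0):X\to Y$ is an isomorphism. The implicit function theorem gives a smooth map $\vec p\mapsto u\in X$ on a ball around $\vec p_0$, with $F(u,\vec p)=0$ and with $u=0$ at $\vec p_0$. Define $\Omega$, $\Sigma$ and $\psi$ by \eqref{eq:transform}. They have the geometry required in Definition \ref{def:rr}, and both slip conditions hold. Since $u\in C^{1,\delta}(\overline T)$, both $\Sigma$ and $\psi$ are $C^{1,\delta}$.

As $\vec p\to\vec p_0$ we have $u\to0$ in $C^1(\overline T)$. So $\rho$, $\vec v$, $\vec z$ and the normal of $\Sigma$, regarded as functions of $(x,y)$, converge uniformly to their values in the trivial RR. After shrinking the ball, the following strict inequalities therefore persist:
\[
|\vec z|<c\ \text{ on }\overline\Omega,\qquad z_2^n>z^n>0\ \text{ on }\Sigma,\qquad G_{\vec v}\cdot\vec z<0\ \text{ at }(a,b).
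\]
By the first, $\psi\in W^{2,q}(\Omega)$ solves an elliptic equation \eqref{eq:pde} with $C^{0,\delta}$ coefficients, and repeated use of interior regularity gives $\psi\in C^\infty(\Omega)$. By the second, together with $\psi=\psi_2$ and $G=0$, the arc $\Sigma$ is an admissible shock. By the third it is weak-type at the reflection point. Lemma \ref{lem:data} supplies the incident shock and the two constant regions.
\end{proof}

\begin{corollary}\label{cor}
For every $\gamma>1$ there is a nonempty open set of parameters that admit a global weak-type transonic RR.
\end{corollary}

\begin{proof}
It suffices to exhibit one weak-type trivial transonic RR. For $0<r<1$ take $\alpha=0$, densities $r^2,r,1$ in sectors $1,2,3$, and
\[
a^2=\frac{2r^2(1-r^{\gamma-1})}{(\gamma-1)(1-r^2)},\qquad b^2=r^{\gamma-1}a^2,\qquad w=\frac ar-a,\qquad \vec v_1=-\frac wa\,(a,b).
\]
Tangential velocities agree across both shocks. The value of $z^n$ drops from $b/r$ to $b$ across the incident shock $\eta=b$, and from $a/r$ to $a$ across the reflected shock $\xi=a$. Substitution shows that \eqref{eq:normal} holds in both cases, so this is a trivial RR with $\rho=c=1$ in $\Omega$. By \eqref{eq:trivial}, \eqref{eq:kappa} and \eqref{eq:weak} it is transonic and weak-type if and only if
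\[
1-r^\gamma<a^2+b^2<1 .
\]
The sum $a^2+b^2$ tends to $0$ as $r\downarrow0$ and to $2$ as $r\uparrow1$. Hence both inequalities hold for $r$ slightly below the smallest root of $a^2+b^2=1$. Now apply Theorem \ref{th:main} and take the part of the ball with $\alpha>0$.
\end{proof}

\section{Unfolding the triangle}\label{sec:torus}

It remains to construct $P$. Let $\T=\R^2/(2\Z)^2$. We use the classical fact that the periodic Riesz transforms $R_1,R_2$, with Fourier multipliers $-in_j/|n|$ for $n\in\Z^2\setminus\{0\}$ and $0$ for $n=0$, are bounded on $L^4(\T)$; see \cite{CZ} or \cite[Chapter VII]{SW}.

\begin{lemma}\label{lem:torus}
For $2<q<4$ there is a bounded linear operator $P:L^q(T;\R^2)\to W^{1,q}(T;\R^2)$ such that $V=Pg$ satisfies \eqref{eq:modelbc} and \eqref{eq:model}, with constants $C_q$ that tend to $1$ as $q\downarrow2$.
\end{lemma}

\begin{proof}
We first work on $\T$. If vectors are read as complex numbers, then $(\nabla V)^\pm=(\partial_x\mp i\partial_y)V$. By Fourier series, for each $g$ of mean zero the equation $(\nabla V)^+=g$ has exactly one solution of mean zero. For this solution $(\nabla V)^-=\Pi g$, where $\Pi=-(R_1+iR_2)^2$ has multiplier $(n_1+in_2)/(n_1-in_2)$. The operator $\Pi$ has norm $1$ on $L^2$ and finite norm $C_4$ on $L^4$. By the Riesz--Thorin theorem its norm on $L^q$ is at most $C_q:=C_4^{\,2-4/q}$, which tends to $1$ as $q\downarrow2$. In particular $g\mapsto V$ is bounded from $L^q$ to $W^{1,q}$.

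The eight symmetries $O$ of the square $[-1,1]^2$ act on $\T$, and the triangles $OT$ tile it. Put $\epsilon(O)=1$ if the matrix $O$ is diagonal, and $\epsilon(O)=-1$ otherwise; $\epsilon$ is multiplicative. Extend a given $g\in L^q(T;\R^2)$ to $\T$ by
\[
g_1(O\vec x)=\epsilon(O)\,g_1(\vec x),\qquad g_2(O\vec x)=\epsilon(O)\det O\;g_2(\vec x).
\]
Then $g_1$ is odd across $y=x$ and $g_2$ is odd across $y=0$. So $g$ has mean zero. Let $V$ be the corresponding solution on $\T$, and let $Pg=V|_T$.

The field $\epsilon(O)O^{-1}V(O\vec x)$ also has mean zero, divergence $g_1$ and curl $g_2$. By uniqueness,
\[
V(O\vec x)=\epsilon(O)\,O\,V(\vec x).
\]
The reflections $(x,y)\mapsto(x,-y)$, $(y,x)$ and $(-x,y)$ fix the points of $A$, $B$ and $S$ in $\T$, respectively. Since $V$ is continuous, they give the three conditions \eqref{eq:modelbc}. Finally $|g|$ is invariant under all $O$, and by \eqref{eq:det} so is $|(\nabla V)^-|$. Hence the estimate on $\T$ holds on $T$ with the same constant $C_q$.
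\end{proof}

\end{document}
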